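\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\bC{\mathbb C}
\newcommand\bfH{\mathbf H}
\newcommand\bfA{\mathbf A}
\newcommand\bfE{\mathbf E}
\newcommand\bfR{\mathbf R}
\newcommand\ba{\mathbf a}
\newcommand\cD{\mathcal D}
\newcommand\cB{\mathcal B}
\newcommand\fh{\mathfrak h}
\newcommand\fm{\mathfrak m}
\newcommand\ep{\epsilon}
\newcommand\wti[1]{\widetilde{#1}}
\newcommand\im{\operatorname{im}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\triv{\mathsf{triv}}
\newcommand\Irr{\mathsf{Irr}}
\newcommand\Pin{\mathsf{Pin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Vogan's conjecture for Drinfeld's Hecke algebras]{A short proof of Vogan's conjecture for Drinfeld's Hecke algebras}
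\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ciubotaru's theorem on the cohomology of the Dirac differential $d$ for Drinfeld's Hecke algebras $\bfH$, a class which includes the symplectic reflection algebras. The proof takes place in the whole algebra $\bfH\otimes C(V)$, where $d^2\neq0$ in general. The flat Dirac operator $\partial$ commutes with $d^2$, and $d\partial+\partial d$ is a triangular operator whose kernel is the diagonal group algebra. The theorem follows at once from these two facts. We deduce Vogan's conjecture for arbitrary modules, a formula for the Dirac morphism, and the relation with the Calogero-Moser space.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Vogan conjectured, and Huang and Pand\v zi\'c \cite{HP} proved, that the infinitesimal character of an irreducible $(\mathfrak g,K)$-module can be read off from its Dirac cohomology when the latter is nonzero. Barbasch, Ciubotaru and Trapa \cite{BCT} obtained the analogue for graded affine Hecke algebras. Ciubotaru \cite{Ci} extended it to every Drinfeld Hecke algebra $\bfH$ attached to a finite group $W$ of orthogonal transformations of a space $V$.

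The main result of \cite{Ci} concerns the supercommutator $d$ with the Dirac element $\cD\in\bfH\otimes C(V)$. Let $\bfA$ be the centralizer of the Casimir element, and let $\wti W$ be the pin cover of $W$, mapped diagonally to $\bfH\otimes C(V)$ by $\Delta$. If $d_\triv$ and $d_{\det}$ are the restrictions of $d$ to the trivial and $\det$-isotypic parts of $\bfA$, then \cite[Theorem 3.5]{Ci} says that
\begin{equation}\label{e:intro}
\ker d_\triv=\im d_{\det}\oplus\Delta(\bC[\wti W]^{\wti W}).
\end{equation}
Vogan's conjecture is a formal consequence of this equality.

\subsection{}
The proofs for Hecke algebras \cite{BCT,COT,Ci}, and the extension to Hopf-Hecke algebras \cite{Fl}, follow the plan of \cite{HP}. One restricts to a subspace on which $d^2=0$, passes to the associated graded object, reduces to the Koszul complex, and lifts back by induction on the degree. When the Casimir element is not central, as for rational Cherednik algebras at $t\neq0$, these steps have to be carried out inside $\bfA$ (see Remark \ref{r:A}). For Lie algebras there are other proofs, due to Alekseev-Meinrenken \cite{AM} and Kumar \cite{Ku}, which rest on the theory of the noncommutative Weil algebra.

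\subsection{}
Our proof does not begin by making $d^2$ vanish. By symmetrization, the elements of $\bfH\otimes C(V)$ are polynomials with coefficients in $\bC[W]\otimes C(V)$, so the ordinary constant coefficient Dirac operator $\partial$ acts on them. Put $L=d\partial+\partial d$. We check two facts:
\begin{itemize}
\item $\partial$ commutes with $d^2$, and so $L$ commutes with $d$ (Lemma \ref{l:commute});
\item $L$ is triangular, kills $\Delta(\bC[\wti W])$, and is invertible on a complement (Lemma \ref{l:L}).
\end{itemize}
A few lines of linear algebra then give, in the whole algebra $\bfH\otimes C(V)$,
\begin{equation}
\ker d=\Delta(\bC[\wti W])\oplus(\ker d\cap\im d),
\end{equation}
and (\ref{e:intro}) is the $\wti W$-invariant part of this stronger statement. No graded complex, exactness theorem or inductive lifting is used, and central and noncentral Casimir elements are treated alike. The explicit computations with reflections and with commutators of the Casimir element in \cite[\S\S2.3--2.4]{Ci} are also avoided. Apart from elementary Clifford theory, the only input is the description of the PBW property by Drinfeld and Ram-Shepler, which is already needed to state the theorem.

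\subsection{}
The ingredients have antecedents. The leading term computation in Lemma \ref{l:L} is the classical Euler homotopy for the Koszul complex, the complex that underlies \cite{HP}. The compatibility of symmetrization with derivations, and the device of inverting $d\partial+\partial d$, are standard; both appear for differential algebras in \cite[\S2]{AM}, the closest work to ours in method. The formula for $\cD^2$, the linear action of the Casimir element on $V$, and the passage from (\ref{e:intro}) to Vogan's conjecture are in \cite{Ci}, and we reprove them. What we add is the observation that $\partial$ commutes with $d^2$ on all of $\bfH\otimes C(V)$, and the resulting direct argument. In section \ref{s:CM} we also recover the results of \cite{Ci} on the Calogero-Moser space.

\section{The Dirac element and its square}

\subsection{Drinfeld's Hecke algebras}
Let $V$ be a complex vector space of dimension $n$ with a nondegenerate symmetric bilinear form $\langle~,~\rangle$, and fix an orthonormal basis $v_1,\dots,v_n$. Let $W\subset O(V)$ be a finite group and $\ba=(a_w)_{w\in W}$ a family of skew-symmetric forms on $V$. The algebra $\bfH$ is the quotient of $T(V)\rtimes\bC[W]$ by the relations
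\begin{equation}
[u,v]=\sum_{w\in W}a_w(u,v)\,w,\qquad u,v\in V.
\end{equation}
It has a filtration $(\bfH^k)$ in which $V$ has degree $1$ and $W$ has degree $0$. We assume the PBW property: the natural map $S(V)\rtimes\bC[W]\to\operatorname{gr}\bfH$ is an isomorphism. Write $W'=\{w\neq1: a_w\neq0\}$.

\begin{proposition}[\cite{Dr}, {\cite[Theorem 1.9]{RS}}]\label{p:RS}
The PBW property implies that:
\begin{enumerate}
\item $a_{gwg^{-1}}(g(u),g(v))=a_w(u,v)$ for all $g,w\in W$ and $u,v\in V$;
\item for $w\in W'$, the radical of $a_w$ is the fixed space $V^w$, and it has codimension $2$.
\end{enumerate}
\end{proposition}

\subsection{The pin cover}
Let $C(V)$ be the Clifford algebra, with relations $uv+vu=-2\langle u,v\rangle$, and let $\ep$ be its parity automorphism. The double cover $p:\Pin(V)\to O(V)$ sends a unit vector to the corresponding reflection, see \cite{Me}. Set $\wti W=p^{-1}(W)$. We always write $\wti w$ for an element of $\wti W$ lying over $w\in W$. Then
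\begin{equation}
\ep(\wti w)=\det(w)\,\wti w,\qquad \wti w\,v\,\wti w^{-1}=\det(w)\,w(v),\quad v\in V.
\end{equation}

We work in the algebra $\bfE=\bfH\otimes C(V)$. It is filtered by $\bfE^k=\bfH^k\otimes C(V)$, with $\bfE^{-1}=0$, and $\ep$ acts on it through the second factor. For $v\in V$, we abbreviate $v\otimes1$ to $v$ and $1\otimes v$ to $\gamma(v)$, and we put $\gamma_i=\gamma(v_i)$. Define
\begin{equation}
\Delta(\wti w)=w\otimes\wti w,\qquad \bfR=\Delta(\bC[\wti W]).
\end{equation}
Choosing one lift for each $w$ gives a basis $\{\Delta(\wti w)\}$ of $\bfR$. The algebra $\bfE^0=\bC[W]\otimes C(V)$ is generated by $\bfR$ and $\gamma(V)$. The group $\wti W$ acts on $\bfE$ by conjugation through $\Delta$.

\subsection{The Dirac element}
The Dirac element and the map $d:\bfE\to\bfE$ are
\begin{equation}
\cD=\sum_i v_i\gamma_i,\qquad d(a)=\cD a-\ep(a)\cD.
\end{equation}
The element $\cD$ is odd and independent of the orthonormal basis. Directly from the definition,
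\begin{equation}\label{e:d}
d(ab)=d(a)b+\ep(a)d(b),\qquad d^2(a)=[\cD^2,a],\qquad d(\gamma(v))=-2v.
\end{equation}
If $g=\Delta(\wti w)$, then $gvg^{-1}=w(v)$ and $g\gamma(v)g^{-1}=\det(w)\gamma(w(v))$. Hence $g\cD=\det(w)\cD g$, that is, $d(g)=0$. With (\ref{e:d}), this gives
\begin{equation}\label{e:dR}
d(\bfR)=0,\qquad d(ag)=d(a)g,\qquad d(gag^{-1})=\det(w)\,g\,d(a)\,g^{-1}.
\end{equation}

\subsection{The Casimir element}
Set $\kappa_w=\sum_{i,j}a_w(v_i,v_j)v_iv_j\in C(V)$. This too is independent of the orthonormal basis.

\begin{proposition}[cf. {\cite[Theorem 2.7]{Ci}}]\label{p:D2}
Every $w\in W'$ has determinant $1$, and there are unique scalars $e_w,c_{\wti w}$ with $\frac12\kappa_w=e_w+c_{\wti w}\wti w$. Put
\[
\wti\Omega_\bfH=\Big(\sum_iv_i^2-\sum_{w\in W'}e_ww\Big)\otimes1-1\otimes\tfrac12\kappa_1,
\qquad
\Omega_\bfR=\sum_{w\in W'}c_{\wti w}\Delta(\wti w).
\]
Then
\begin{equation}\label{e:D2}
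\cD^2=\Omega_\bfR-\wti\Omega_\bfH,
\end{equation}
and $\wti\Omega_\bfH$ is even and commutes with $\cD$ and with $\bfR$.
\end{proposition}

\begin{proof}
Let $w\in W'$. As $w$ is orthogonal of finite order, $V$ is the orthogonal direct sum of $V^w$ and $P=(1-w)V$. By Proposition \ref{p:RS}, $P$ is a plane on which $w$ preserves the nonzero form $a_w$, so $w\in SO(P)$. Thus $w$ is a product of two reflections in vectors of $P$, and $\wti w$ lies in the even part of $C(P)$. So does $\kappa_w$, as one sees by taking $v_1,v_2\in P$. This even part has dimension $2$ and $\wti w$ is not a scalar, so $1,\wti w$ is a basis of it. This proves the first claim. Formula (\ref{e:D2}) now follows from
\[
\cD^2=-\sum_iv_i^2+\sum_{i<j}[v_i,v_j]\gamma_i\gamma_j=-\sum_iv_i^2+\sum_{w\in W}w\otimes\tfrac12\kappa_w.
\]
By Proposition \ref{p:RS}(1), $\wti W$ permutes the elements $w\otimes\kappa_w$, and so, by uniqueness, it permutes the terms of $\Omega_\bfR$. These terms commute with $\cD$ because $\det(w)=1$. Thus both $\Omega_\bfR$ and $\cD^2$ are even and commute with $\bfR$ and $\cD$.
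\end{proof}

By uniqueness, $e_w$ and $c_{\wti w}$ are the constants computed in \cite[\S2.3]{Ci}, so $\wti\Omega_\bfH$ is the Casimir element used there. We shall not need their values.

\section{The Dirac morphism}

\subsection{The main theorem}
Let $\bfA$ be the centralizer of $\wti\Omega_\bfH$ in $\bfE$. Let $\bfA^{\wti W}$ and $\bfA^{\wti W,\det}$ be its trivial and $\det$-isotypic subspaces, and let $d_\triv$ and $d_{\det}$ be the restrictions of $d$ to them.

\begin{theorem}[{\cite[Theorem 3.5]{Ci}}]\label{t:main}
The map $d$ sends each of $\bfA^{\wti W}$ and $\bfA^{\wti W,\det}$ into the other, and
\[
\ker d_\triv=\im d_{\det}\oplus\Delta(\bC[\wti W]^{\wti W}).
\]
\end{theorem}

We deduce it from a statement in which neither $\bfA$ nor the invariants appear.

\begin{theorem}\label{t:all}
In $\bfE$, we have $\ker d=\bfR\oplus(\ker d\cap\im d)$.
\end{theorem}

\subsection{The flat Dirac operator}
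Identify $S(V)$ with a subspace of $\bfH$ by symmetrization, the linear map that takes $v^k$ to $v^k$ for every $v\in V$ and $k\ge0$. By the PBW property, multiplication $S(V)\otimes\bfE^0\to\bfE$ is an isomorphism of filtered vector spaces. Let $\partial_j=\partial/\partial v_j$ act on $S(V)$, and define
\begin{equation}
\partial:\bfE\to\bfE,\qquad \partial(fb)=-\frac12\sum_j(\partial_jf)\,\gamma_j\,b,\qquad f\in S(V),\ b\in\bfE^0.
\end{equation}
This map lowers the filtration by one and commutes with right multiplication by $\bfE^0$. The elements $v^kb$, with $v\in V$, $k\geq 0$ and $b\in\bfE^0$, span $\bfE$, and on them
\begin{equation}\label{e:partial}
\partial(v^kb)=-\frac k2\,v^{k-1}\gamma(v)\,b.
\end{equation}

\begin{lemma}\label{l:commute}
The operator $\partial$ commutes with $d^2$.
\end{lemma}

\begin{proof}
By (\ref{e:D2}), $d^2=[\Omega_\bfR,\cdot\,]-\delta$, where $\delta=[\wti\Omega_\bfH,\cdot\,]$. The point is that the elements involved act in the same way on $V$ and on $\gamma(V)$.

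If $g=\Delta(\wti w)$ with $\det(w)=1$, then $gv=w(v)g$ and $g\gamma(v)=\gamma(w(v))g$. So (\ref{e:partial}) shows that $\partial$ commutes with left multiplication by $g$. It also commutes with right multiplication by $g$, and therefore with $[\Omega_\bfR,\cdot\,]$.

Since $\kappa_1$ is quadratic, $[\kappa_1,V]\subset V$ in $C(V)$. Hence $\delta\gamma(v)=\gamma(Jv)$ for a linear map $J:V\to V$. The derivation $\delta$ kills $\bfR$, so it preserves $\bfE^0$. It commutes with $d$, since $\wti\Omega_\bfH$ is even and commutes with $\cD$. Applying $d$ to $\delta\gamma(v)=\gamma(Jv)$ thus gives $\delta v=Jv$. With $u=v+tJv$, the Leibniz rule reads $\delta(v^kb)=\frac{d}{dt}\big|_{t=0}u^kb+v^k\delta(b)$. Then (\ref{e:partial}) gives
\[
\partial\delta(v^kb)=-\frac k2\Big(\frac d{dt}\Big|_{t=0}u^{k-1}\gamma(u)\,b+v^{k-1}\gamma(v)\,\delta(b)\Big)=\delta\partial(v^kb).\qedhere
\]
\end{proof}

\subsection{The Laplacian}
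Set $L=d\partial+\partial d$.

\begin{lemma}\label{l:L}
We have $\ker L=\bfR$ and $\bfE=\bfR\oplus L\bfE$.
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,n\}$, let $\gamma_I$ be the ordered product of the $\gamma_i$, $i\in I$. The element $\gamma_i\gamma_I-\ep(\gamma_I)\gamma_i$ equals $2\gamma_i\gamma_I$ if $i\in I$, and $0$ otherwise. So, for $f\in S^k(V)$,
\[
d(f\gamma_I)\equiv2\sum_{i\in I}(v_if)\,\gamma_i\gamma_I\pmod{\bfE^k},
\]
where here and below the products $v_if$ and $v_i\partial_jf$ are taken in $S(V)$. Now $\gamma_j\gamma_I=\pm\gamma_{I\triangle\{j\}}$, where $\triangle$ is the symmetric difference. Therefore, modulo $\bfE^{k-1}$,
\[
L(f\gamma_I)\equiv-\sum_j\sum_{i\in I\triangle\{j\}}(v_i\partial_jf)\,\gamma_i\gamma_j\gamma_I-\sum_j\sum_{i\in I}\partial_j(v_if)\,\gamma_j\gamma_i\gamma_I.
\]
The terms with $i\neq j$ cancel in pairs. Those with $i=j$ give
\begin{equation}\label{e:euler}
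L(f\gamma_I)\equiv\Big(\sum_{j\notin I}v_j\partial_jf+\sum_{j\in I}\partial_j(v_jf)\Big)\gamma_I=(k+|I|)\,f\gamma_I.
\end{equation}

The finite dimensional space $\bfE^m$ has the basis $\{f\gamma_I\Delta(\wti w)\}$, where $f$ runs over the monomials of degree at most $m$ and one lift is chosen for each $w$. Since $L$ commutes with right multiplication by $\bfR$, (\ref{e:euler}) shows that $L$ is triangular in this basis ordered by $\deg f$, with diagonal entries $\deg f+|I|$. These entries vanish only on the basis vectors $\Delta(\wti w)$ of $\bfR$, and $L\bfR=0$ because $d$ and $\partial$ both kill $\bfR$. So $\bfR$ is both the kernel and the generalized $0$-eigenspace of $L$ on $\bfE^m$, whence $\bfE^m=\bfR\oplus L\bfE^m$. Take the union over $m$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{t:all}]
By Lemma \ref{l:commute}, $dL-Ld=d^2\partial-\partial d^2=0$. By Lemma \ref{l:L} and $d(\bfR)=0$,
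\begin{equation}\label{e:imd}
d\bfE=dL\bfE=Ld\bfE\subset L\bfE,\qquad\text{so}\qquad \bfR\cap\im d=0.
\end{equation}
Let $da=0$, and write $a=r+Lb$ with $r\in\bfR$. Then $L(db)=dLb=da=0$, so $db\in\bfR\cap\im d=0$. Hence $a=r+d(\partial b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
An element $a\in\bfE$ of trivial or $\det$ type commutes with $\Omega_\bfR$, because $\det(w)=1$ on $W'$. By (\ref{e:D2}), such an element lies in $\bfA$ if and only if $d^2a=0$. Together with (\ref{e:dR}), this shows that $d$ interchanges $\bfA^{\wti W}$ and $\bfA^{\wti W,\det}$, and that $\ker d_\triv$ contains $\im d_{\det}$ and $\bfR^{\wti W}=\Delta(\bC[\wti W]^{\wti W})$. Their sum is direct by (\ref{e:imd}).

Conversely, let $a\in\ker d_\triv$, and write $a=r+dc$ by Theorem \ref{t:all}. Averaging over $\wti W$ and using (\ref{e:dR}), we may take $r$ invariant and $c$ of type $\det$. Since $d^2c=da=0$, we have $c\in\bfA^{\wti W,\det}$.
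\end{proof}

\begin{remark}\label{r:A}
Note that $c$ lies in $\bfA$ automatically. In the inductive proof one needs instead the exactness of the graded complex of $\bfA$, and lifts which stay in $\bfA$. These points are treated only briefly in \cite[\S\S3.2--3.3]{Ci}. They require an argument, since $\delta$ need not be semisimple: when $W=1$, the map $J$ can be any element of $\mathfrak{so}(V)$.
\end{remark}

\subsection{The homomorphism $\zeta$}
Let $\zeta:\ker d\to\bfR$ be the projection given by Theorem \ref{t:all}. By (\ref{e:d}), $\ker d$ is an algebra, and it is $\ep$-stable since $d\ep=-\ep d$.

\begin{corollary}[cf. {\cite[Theorem 3.8]{Ci}}]
The map $\zeta$ is an algebra homomorphism. It sends $\ker d_\triv$ onto the center $\Delta(\bC[\wti W]^{\wti W})$ of $\bfR$.
\end{corollary}

\begin{proof}
If $da=0$, then $d(c)\,a=d(ca)$ and $a\,d(c)=d(\ep(a)c)$. So $\ker d\cap\im d$ is an ideal of $\ker d$, complementary to the subalgebra $\bfR$. The second claim follows from Theorem \ref{t:main}.
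\end{proof}

\begin{remark}
The proof gives a formula for $\zeta$. For $a\in\bfE^m\cap\ker d$,
\[
\zeta(a)=Q^{m+1}a,\qquad\text{where } Q=\prod_{j=1}^{m+n}(1-L/j).
\]
Indeed, by (\ref{e:euler}), $Q$ maps $\bfE^k$ into $\bfE^{k-1}$ for $1\le k\le m$, and $\bfE^0$ into $\bfR$. It also fixes $\bfR$ pointwise and preserves $L\bfE$. So $Q^{m+1}a$ is the projection of $a$ to $\bfR$ along $L\bfE$, and $L\bfE\supset\im d$.
\end{remark}

\subsection{Dirac cohomology}
Let $X$ be any $\bfH$-module and $S$ a spin module for $C(V)$. If $D_X$ denotes the action of $\cD$ on $X\otimes S$, the Dirac cohomology of $X$ is
\begin{equation}
H_D(X)=\ker D_X/(\ker D_X\cap\im D_X).
\end{equation}
An element $z\in\ker d$ satisfies $\cD z=\ep(z)\cD$ and $z\cD=\cD\ep(z)$, so it acts on $H_D(X)$. In particular $\wti W$ acts, through $\bfR$. The irreducible $\wti W$-representations which factor through $\bfR$ are the genuine ones, those on which $-1\in\wti W$ acts by $-1$.

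Let $\cB$ be a commutative subalgebra of $\ker d_\triv$. For example, $\cB$ may be $Z(\bfH)\otimes1$, or any commutative algebra of even $\wti W$-invariant elements that commute with $\cD$. For a genuine $\wti\sigma\in\Irr(\wti W)$, define $\zeta^*(\wti\sigma)\in\Spec\cB$ by letting $\zeta^*(\wti\sigma)(z)$ be the scalar by which $\zeta(z)$ acts on $\wti\sigma$.

\begin{theorem}[cf. {\cite[Theorem 3.14]{Ci}}]\label{t:vogan}
Every $z\in\ker d$ acts on $H_D(X)$ as $\zeta(z)$ does. In particular, if the representation $\wti\sigma\otimes\chi$ of $\bC[\wti W]\otimes\cB$ occurs in $H_D(X)$, then $\chi=\zeta^*(\wti\sigma)$.
\end{theorem}

\begin{proof}
Write $z-\zeta(z)=\cD c-\ep(c)\cD$. For $x\in\ker D_X$, the vector $(z-\zeta(z))x=\cD cx$ lies in $\ker D_X\cap\im D_X$.
\end{proof}

\section{Application: the Calogero-Moser space}\label{s:CM}

\subsection{Rational Cherednik algebras at $t=0$}
Let $W\subset GL(\fh)$ be a complex reflection group, and let $\bfH=\bfH_{0,c}$ be its rational Cherednik algebra at $t=0$ \cite{EG}. This is a Drinfeld Hecke algebra for $V=\fh\oplus\fh^*$, with the symmetric form given by the natural pairing. In dual bases $\{y_i\}$ of $\fh$ and $\{x_i\}$ of $\fh^*$, we have $\cD=\sum_i(x_i\otimes y_i+y_i\otimes x_i)$.

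Take $S=\bigwedge\fh$, where $\fh$ acts by exterior multiplication and $\fh^*$ by $-2$ times contraction. Let $\tau_w\in\operatorname{End}(S)=C(V)$ be the natural action of $w$ on $S$. Conjugation by $\tau_w$ and by $\wti w$ agree on $V$, so $\tau_w$ is a multiple of $\wti w$. Thus $w\mapsto w\otimes\tau_w$ identifies $\bC[W]$ with $\bfR$. With $\cB=Z(\bfH)\otimes1$, we obtain
\begin{equation}
\zeta:Z(\bfH)\to\bC[W]^W,\qquad \zeta^*:\Irr(W)\to\Spec Z(\bfH).
\end{equation}

\subsection{The $0$-fiber}
The center $Z(\bfH)$ contains $\fm=S(\fh)^W\otimes S(\fh^*)^W$ \cite{EG}. Let $\fm_+$ be the augmentation ideal of $\fm$, and let $\Upsilon^{-1}(0)$ be the set of characters of $Z(\bfH)$ that vanish on $\fm_+$. For $\sigma\in\Irr(W)$, Gordon's baby Verma module $\bar M(\sigma)$ is finite dimensional, killed by $\fm_+$, and indecomposable \cite[\S4]{Go}. Hence $Z(\bfH)$ acts on it with a single generalized eigencharacter $\Theta(\sigma)\in\Upsilon^{-1}(0)$. It is graded, $\bar M(\sigma)=\bigoplus_{k\ge0}\bar M(\sigma)_k$, with $\bar M(\sigma)_0=\sigma$, and $\fh^*$ and $\fh$ act with degrees $1$ and $-1$.

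\begin{corollary}[{\cite[Theorem 5.8, Corollary 5.10]{Ci}}]
For all $\sigma\in\Irr(W)$, we have $\zeta^*(\sigma\otimes\det_\fh)=\Theta(\sigma)$. Moreover $\zeta(\fm_+)=0$, so that $\zeta^*$ takes values in $\Upsilon^{-1}(0)$.
\end{corollary}

\begin{proof}
We evaluate on a lowest weight space, as in \cite{Ko} and \cite[\S5]{Ci}. Grade $\bar M(\sigma)\otimes S$ by giving $\bar M(\sigma)_k\otimes\bigwedge^\ell\fh$ the degree $k-\ell$. Then $\cD$ preserves degrees. The piece of lowest degree is $\sigma\otimes\bigwedge^{\dim\fh}\fh$, and $\cD$ is zero on it. So $\sigma\otimes\det_\fh$ occurs in $H_D(\bar M(\sigma))$. By Theorem \ref{t:vogan}, $\zeta^*(\sigma\otimes\det_\fh)$ is an eigencharacter of $Z(\bfH)$ on a subquotient of $\bar M(\sigma)\otimes S$, and so it equals $\Theta(\sigma)$.

Every irreducible representation of $W$ has the form $\sigma\otimes\det_\fh$. Hence $\zeta(\fm_+)$ acts by zero on all of them, and $\zeta(\fm_+)=0$.
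\end{proof}

\end{document}
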